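\documentclass[a4paper,12pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\res}{Res}

\title{Stable multi-level difference schemes of maximal order for the advection equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a stability theorem for difference schemes of maximal order for $u_t=cu_x$ with any number of time levels and any number of points per level. Let $R$ and $S$ count the stencil points on the two sides of the characteristic through the update point. If the stencil is centrally symmetric, the characteristic crosses its intermediate levels, and $|R-S|=1$, then the scheme of maximal order is stable and non-dissipative. The accuracy barrier $2\min\{R,S\}$ conjectured by Jeltsch and Smit is therefore attained on all these stencils, explicit or implicit. We prove a converse for small Courant numbers, and we show that deleting a point on the larger side gives a stable dissipative scheme. Finally, we obtain the A-stability of the multiderivative boundary value methods of top order with an odd number of steps.
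\end{abstract}

\section{Introduction}

A difference scheme with $k+1$ time levels for the advection equation $u_t=cu_x$ is a relation
$$ \sum_{(l,j)\in\St} a_{l,j}\, U^{n-l}_{m+j}=0 $$
between approximations $U^n_m$ of $u(m\Delta x,n\Delta t)$. The coefficients are real and depend on the Courant number $\mu=c\Delta t/\Delta x$. The stencil $\St$ is a finite subset of $\{0,\dots,k\}\times\Z$ that contains the update point $(0,0)$, and its points with a fixed value of $l$ form row $l$. The scheme is explicit if row $0$ consists of the update point only. Accuracy and stability are both determined by the symbol
$$ \Phi(z,w)=\sum_{l=0}^k A_l(z)w^{-l},\qquad A_l(z)=\sum_j a_{l,j}z^j. $$
By the roots of the scheme at $z$ we mean the zeros of the polynomial $w\mapsto w^k\Phi(z,w)$.
\medbreak

As in \cite{IS}, the implicit part is required to be invertible on a half-line. We thus call the scheme \emph{solvable} if $A_0$ has no zeros on the unit circle and has winding number zero along it. A solvable scheme is \emph{stable} if, for every $|z|=1$, all roots satisfy $|w|\leq1$ and those with $|w|=1$ are simple. This is equivalent to an $\ell^2$ bound on the solutions that is uniform in $n$. Indeed, it is the condition for the companion matrix at $z$ to be power bounded, and the bound is locally uniform in $z$ because simple eigenvalues have continuous spectral projections. The scheme has order $p$ if $w=1$ is a simple root at $z=1$ and
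\begin{equation}\label{order}
 \Phi(e^\zeta,e^{\mu\zeta})=\sum_{(l,j)\in\St}a_{l,j}e^{\lambda_{l,j}\zeta}=\BO(\zeta^{p+1}),\quad \zeta\to0,
\end{equation}
where $\lambda_{l,j}=j-l\mu$. The numbers $\lambda_{l,j}$ with $(l,j)\in\St$ will be called the nodes. We will assume throughout that
\begin{equation}\label{generic}
 k\geq2,\qquad l\mu\notin\Z\quad\text{for } l=1,\dots,k,
\end{equation}
so that the $\lambda_{l,j}$ with $0\leq l\leq k$ and $j\in\Z$ are distinct.

If there are $N$ nodes, then \eqref{order} is a Vandermonde system and $p\leq N-2$. Up to a scalar, the only solution with $p=N-2$ is
\begin{equation}\label{coef}
 a_{l,j}=\res_{s=\lambda_{l,j}}\frac{1}{\Omega(s)},\qquad \Omega(s)=\prod_{(l,j)\in\St}(s-\lambda_{l,j}).
\end{equation}
We refer to \eqref{coef} as the \emph{maximal order scheme} on $\St$. Up to powers of $z$, the $A_l$ are then type I Hermite--Pad\'e polynomials at $z=1$ for a system of binomial functions, see \cite{Mahler}.
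\medbreak

The basic question is which maximal order schemes are stable. For two time levels it was answered by Iserles and Strang \cite{IS}, after earlier work of Strang \cite{Strang} on explicit schemes. Their answer has two parts: stability forces the stencil to be balanced around the characteristic, and the suitably balanced schemes are in fact stable. Let $R$ and $S$ be the numbers of negative and positive nodes, so that $N=R+S+1$. For $\mu>0$ they count the downwind and upwind points. As the multi-level form of the first part, Jeltsch and Smit \cite{JS} conjectured that stable schemes satisfy
\begin{equation}\label{barrier}
 p\leq2\min\{R,S\}.
\end{equation}
This was proved for a class of three-level schemes of maximal order in \cite{JRS}.

We will be concerned with the second part. The bound \eqref{barrier} allows maximal order precisely when $|R-S|\leq1$, with equality when $|R-S|=1$, and the problem is to show that such schemes are stable. As far as we know, this has only been done for stencils that are thin in one of the two directions. Three-level schemes were treated by Iserles \cite{Iserles} and by Jeltsch and Smit \cite{JS3}. For arbitrary $k$, Jeltsch and Kiani \cite{JK} proved that the explicit scheme of order $2k-1$ with two points in each old row is stable for $0<\mu<1/k$. With two rows or two columns, the equation $\Phi=0$ can be solved for $w$ or $z$, and the solution is a Pad\'e approximant. In general one has to locate all $k$ branches of an algebraic function, although \eqref{order} only refers to one of them.
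\medbreak

We will solve this problem for symmetric stencils of arbitrary height and width that are crossed by the characteristic. A stencil is called \emph{symmetric} if its rows are non-empty sets of consecutive integers and if, for some $d\in\Z$, it is invariant under
$$ (l,j)\mapsto(k-l,d-j). $$
These are the stencils of time-reversible schemes such as the box scheme and the upwind leapfrog scheme. Our main result, Theorem \ref{main}, states that the maximal order scheme on a symmetric stencil is stable, with all roots on the unit circle, if $|R-S|=1$ and each of the rows $1,\dots,k-1$ has nodes of both signs. For example, for every $r\geq0$ and $0<\mu<1/k$, it provides a stable explicit scheme of order $2(k-1)(r+1)$ and a stable implicit scheme of order $2(k+1)(r+1)-2$, both with $2r+2$ columns. The theorem is not restricted to small Courant numbers: the range that it gives for a fixed stencil is an interval between consecutive Farey fractions. For $|\mu|\leq1/(2k)$ we also prove a converse, which completes the classification on rectangular stencils in that range. We make no claim about \eqref{barrier} for other schemes.
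\medbreak

In Section \ref{Ssymbol}, we will write the symbol as the result of applying a difference operator to a fixed product of sines. The coefficients of this operator are values of a convolution of powers of the sine. Recognizing a type I function as a convolution by splitting its transform into beta integrals is a known technique, see \cite{Mahler} and \cite[\S2.1 and \S5]{VAW}. Here we pair gamma factors that come from opposite rows, which makes all factors of the convolution positive. In Section \ref{Sstable}, we will show that the operator keeps the zeros real and separated. The last two sections deal with dissipative schemes, among which are those of \cite{JK}, and with the limit $\mu\to0$.

\section{The symbol of a symmetric scheme}\label{Ssymbol}

Let $\St$ be symmetric and let $\Phi$ be the symbol of \eqref{coef}. The mirror image $(k,d)$ of the update point has node
$$ \eps=d-k\mu, $$
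which is not an integer by \eqref{generic}. The symmetry acts on the nodes as $\lambda\mapsto\eps-\lambda$. It follows that $a_{k-l,d-j}=(-1)^{N-1}a_{l,j}$, and in particular
\begin{equation}\label{Ak}
 A_k(z)=(-1)^{N-1}z^dA_0(1/z).
\end{equation}
Denote the smallest and the largest node in row $l$ by $\alpha_l$ and $\beta_l$, so that $\beta_{k-l}=\eps-\alpha_l$, and put
$$ \nu_l=\eps-2\alpha_l,\qquad l=0,\dots,k. $$
In this section, we will assume that
\begin{equation}\label{E}
 \nu_l>-1\ \text{ for all } l,\qquad \nu_l>0\ \text{ for all } l \text{ with at most one exception}.
\end{equation}

\subsection{Convolution formula}

For $\nu>-1$, let
$$ b_\nu(t)=\frac{(2\sin(t/2))^{\nu}}{\Gamma(\nu+1)},\quad 0<t<2\pi, $$
and $b_\nu(t)=0$ elsewhere. The trigonometric beta integral \cite[Eq.~5.12.6]{DLMF} reads
\begin{equation}\label{beta}
 \int_\R b_\nu(t)e^{-i\sigma t}\,dt=\frac{2\pi e^{-i\pi\sigma}}{\Gamma(\nu/2+\sigma+1)\Gamma(\nu/2-\sigma+1)}.
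\end{equation}
We will work with the convolution on the real line
$$ h=b_{\nu_0}\ast b_{\nu_1}\ast\dots\ast b_{\nu_k}. $$
It is positive on $(0,2\pi(k+1))$ and zero elsewhere. It is continuously differentiable, because at least two of the factors are absolutely continuous on $\R$. We also need the constants
$$ \gamma_l=\prod_{\substack{m=0\\ m\neq l}}^k\frac{1}{\sin\pi\mu(m-l)},\qquad l=0,\dots,k. $$

\begin{lem}\label{rows}
For $\theta\in\R$ and $t_n=\theta+2\pi n$, one has
\begin{equation}\label{Al}
 A_l(e^{i\theta})=\pm2^{-k}\gamma_l\sum_{n\in\Z}h(t_n)\,e^{i(l\mu+\eps/2)(t_n-\pi(k+1))},
\end{equation}
with a sign that does not depend on $l$ or $\theta$.
\end{lem}
\begin{proof}
Row $l$ contributes the factor $\Gamma(s-\alpha_l+1)/\Gamma(s-\beta_l)$ to $\Omega(s)$. Since $\beta_l+l\mu\in\Z$, the reflection formula gives
$$ \frac{1}{\Omega(s)}=\pm G(s)\prod_{l=0}^k\frac{\pi}{\sin\pi(s+l\mu)},\qquad G(s)=\prod_{l=0}^k\frac{1}{\Gamma(s-\alpha_l+1)\Gamma(\beta_l-s+1)}. $$
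Taking residues, we find
$$ a_{l,j}=\pm\pi^k\gamma_l(-1)^{(k+1)j}G(\lambda_{l,j}). $$
This holds for all $j\in\Z$ if we put $a_{l,j}=0$ outside the stencil.

In $G$ we now pair the first gamma factor of row $l$ with the second one of row $k-l$. For $\sigma=s-\eps/2$, their arguments are $\nu_l/2+\sigma+1$ and $\nu_l/2-\sigma+1$. Hence \eqref{beta} implies that
$$ \int_\R h(t)e^{-i(s-\eps/2)t}\,dt=(2\pi)^{k+1}e^{-i\pi(k+1)(s-\eps/2)}G(s). $$
At $s=j-l\mu$, this leads to
$$ a_{l,j}=\pm2^{-k}\gamma_l\,\frac{1}{2\pi}\int_\R h(t)\,e^{i(l\mu+\eps/2)(t-\pi(k+1))}e^{-ijt}\,dt. $$
The two sides of \eqref{Al} are therefore continuous periodic functions with the same Fourier coefficients.
\end{proof}

The sum over the rows can be evaluated with a form of the $q$-binomial theorem. It involves the function
$$ Q(\psi)=\prod_{m=1}^k\sin\Bigl(\frac{\psi}{2}+\pi\mu m\Bigr), $$
for which $Q(0)=1/\gamma_0$.

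\begin{lem}\label{qbin}
For $\psi\in\C$, one has
$$ \sum_{l=0}^k\gamma_le^{-il(\psi+\pi\mu(k+1))}=(2i)^k\gamma_0\,e^{-ik(\psi+\pi\mu(k+1))/2}\,Q(\psi). $$
\end{lem}
\begin{proof}
The points $x_l=e^{-2\pi i\mu l}$, $l=0,\dots,k$, are distinct, and $1/\prod_{m\neq l}(x_l-x_m)$ equals $\gamma_le^{i\pi\mu(k-1)l}$ times a non-zero constant that does not depend on $l$. The divided difference of $x^n$ at these points vanishes for $n=0,\dots,k-1$. This says that the left hand side vanishes at $\psi=-2\pi\mu(k-n)$. As a polynomial of degree $k$ in $e^{-i\psi}$ with constant term $\gamma_0$, it must then be $\gamma_0\prod_{m=1}^k(1-e^{-i(\psi+2\pi\mu m)})$, which is the right hand side.
\end{proof}

In order to combine the two lemmas, we introduce a shift operator $T$ and a function $Z$ by
$$ (Tf)(\psi)=(-1)^df(\psi-2\pi\mu),\qquad Z(\theta,x)=\sum_{n\in\Z}h(\theta+2\pi n)x^n. $$
For each $\theta$, the sum is finite.

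\begin{prop}\label{symbol}
There is a constant $K$ with $|K|=1/|Q(0)|$ such that, for $\theta\in\R$ and $\psi\in\C$,
\begin{equation}\label{PhiP}
 \Phi(e^{i\theta},e^{i(\mu\theta+\psi)})=Ke^{i(\eps\theta-k\psi)/2}P(\theta,\psi),
\end{equation}
where $P(\theta,\cdot)=Z(\theta,T)Q$, that is,
\begin{equation}\label{P}
 P(\theta,\psi)=\sum_{n\in\Z}(-1)^{dn}h(\theta+2\pi n)\,Q(\psi-2\pi\mu n).
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{rows}, the left hand side of \eqref{PhiP} is
$$ \pm2^{-k}\sum_{n\in\Z}h(t_n)e^{i\eps(t_n-\pi(k+1))/2}\sum_{l=0}^k\gamma_le^{-il(\psi-2\pi\mu n+\pi\mu(k+1))}. $$
We apply Lemma \ref{qbin} to the inner sum. The exponential factors that depend on $n$ combine to $e^{i\pi n(\eps+k\mu)}=(-1)^{dn}$, and the constant in front has modulus $|\gamma_0|$.
\end{proof}

\subsection{Euler--Frobenius polynomials}

If all $\nu_l$ were zero, $h$ would be a cardinal B-spline. The polynomials $Z(\theta,\cdot)$ would then be generalized Euler--Frobenius polynomials, which have real zeros \cite{Schoenberg}, and $Z(\cdot,x)$ would be an exponential Euler spline, whose argument was studied in \cite{JRSiv}. The next lemma shows that the log-concavity of the factors is enough for the properties that we need.

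\begin{lem}\label{spiral}
Let $x=|x|e^{i\omega}\neq0$ with $0<\omega<\pi$. Then, for all $\theta\in\R$,
$$ Z(\theta,x)\neq0,\qquad \im\frac{\partial_\theta Z(\theta,x)}{Z(\theta,x)}<0. $$
The argument of $Z(\theta,x)$ decreases by exactly $\omega$ when $\theta$ increases by $2\pi$.
\end{lem}
\begin{proof}
Order the factors of $h$ in such a way that all except possibly the first have a positive exponent. Let $h_m$ be the convolution of the first $m+1$ factors and put $Z_m(t)=\sum_nh_m(t+2\pi n)x^n$. We will show by induction that $Z_m$ is non-zero almost everywhere and that
$$ Z_m=|Z_m|e^{-i\chi_m},\qquad \chi_m\text{ non-decreasing},\qquad \chi_m(t+2\pi)=\chi_m(t)+\omega. $$
For $m=0$, this holds with $\chi_0(t)=\omega\lfloor t/2\pi\rfloor$.

Let $m\geq1$ and let $b=b_\nu$, with $\nu>0$, be the next factor. Then
$$ Z_m(t)=\int_{t-2\pi}^tb(t-s)Z_{m-1}(s)\,ds. $$
Since $b$ is absolutely continuous on $\R$ and $Z_{m-1}$ is locally integrable, $Z_m$ is locally absolutely continuous and $Z_m'=b'\ast Z_{m-1}$ almost everywhere. The integrand is non-zero almost everywhere and lies in a sector of opening $\omega<\pi$. Hence $Z_m(t)\neq0$ for every $t$, and $-\arg Z_m(t)$ has a unique value $\chi_m(t)$ in $[\chi_{m-1}(t-2\pi),\chi_{m-1}(t)]$. It satisfies $\chi_m(t+2\pi)=\chi_m(t)+\omega$. On a $t$-interval of length $2\pi$, its values stay in an interval of length $2\omega<2\pi$. Thus $\chi_m$ is continuous, and therefore locally absolutely continuous.

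Write $Z_m'\overline{Z_m}$ as a double integral and symmetrize it. For almost every $t$, this gives
\begin{multline}\label{double}
 \im\bigl(Z_m'(t)\overline{Z_m(t)}\bigr)=\iint_{t-2\pi<s<s'<t}\bigl[b'(t-s)b(t-s')-b(t-s)b'(t-s')\bigr]\\
 \times|Z_{m-1}(s)Z_{m-1}(s')|\sin\bigl(\chi_{m-1}(s')-\chi_{m-1}(s)\bigr)\,ds\,ds'.
\end{multline}
The bracket is negative, because $b'(t)/b(t)=(\nu/2)\cot(t/2)$ is strictly decreasing on $(0,2\pi)$. The sine is non-negative, because its argument lies in $[0,\omega]$. Hence $\chi_m'=-\im(Z_m'/Z_m)\geq0$ almost everywhere, which completes the induction.

For $m=k\geq2$, the function $Z_{m-1}$ is continuous, so \eqref{double} holds for every $t$. Moreover, $\chi_{m-1}$ is continuous and not constant on $[t-2\pi,t]$. The integral is then strictly negative.
\end{proof}

\begin{cor}\label{factor}
For $0\leq\theta<2\pi$, there are $\rho_1,\dots,\rho_k\geq0$, all positive if $\theta>0$, such that
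\begin{equation}\label{Zfac}
 Z(\theta,x)=h(\theta+2\pi k)\prod_{m=1}^k(x+\rho_m).
\end{equation}
Furthermore,
\begin{equation}\label{Zpf}
 \frac{\partial_\theta Z(\theta,x)}{Z(\theta,x)}=\kappa_0+\sum_{m=1}^k\frac{\kappa_m}{x+\rho_m},
\end{equation}
where $\kappa_0\in\R$ and where $\kappa_1,\dots,\kappa_k\geq0$ are not all zero.
\end{cor}
\begin{proof}
For these $\theta$, the function $Z(\theta,\cdot)$ is a polynomial of degree exactly $k$ with non-negative coefficients and constant term $h(\theta)$. Its zeros are real by Lemma \ref{spiral}, which proves \eqref{Zfac}. The left hand side of \eqref{Zpf} is a real rational function that is bounded at infinity and maps the open upper half plane into the open lower half plane. Such a function is not constant, and its poles are simple with positive residues.
\end{proof}

The same lemma decides when the scheme is solvable.

\begin{prop}\label{solvable}
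The maximal order scheme is solvable if and only if $|\eps|<1$.
\end{prop}
\begin{proof}
By Lemma \ref{rows}, $A_0(e^{i\theta})$ is a non-zero multiple of $e^{i\eps\theta/2}Z(\theta,e^{i\pi\eps})$. Write $\eps=2m+\eps'$ with $m\in\Z$ and $0<|\eps'|<1$. We apply Lemma \ref{spiral}, after complex conjugation if $\eps'<0$. It shows that $A_0$ has no zeros on the unit circle and that its argument increases by $\pi\eps-\pi\eps'=2\pi m$ along it.
\end{proof}

\section{Non-dissipative schemes}\label{Sstable}

We now turn to the stencils for which equality holds in \eqref{barrier}.

\begin{defi}
A symmetric stencil is \emph{balanced} at $\mu$ if $|R-S|=1$ and each of the rows $1,\dots,k-1$ has nodes of both signs.
\end{defi}

On a symmetric stencil, there are as many nodes below $\min\{0,\eps\}$ as above $\max\{0,\eps\}$. Hence $S-R$ has the sign of $\eps$ and
\begin{equation}\label{count}
 |R-S|=1+\#\{\text{nodes strictly between $0$ and $\eps$}\}.
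\end{equation}
The reflection $(j,\mu)\mapsto(-j,-\mu)$ interchanges $R$ and $S$ and replaces $\Phi(z,w)$ by $\pm\Phi(1/z,w)$, so it does not affect stability. It is therefore enough to study balanced stencils with $\eps>0$.

\subsection{Separation of the zeros}\label{Ssep}

In this subsection, the stencil is balanced and $\eps>0$. We first record the arithmetic consequences of this assumption.

\begin{lem}\label{farey}
One has $\eps<1$, condition \eqref{E} holds, and $\gcd(d,k)=1$. If the integers $q$ and $q'$ are defined by $qd-q'k=1$ and $1\leq q\leq k-1$, then
$$ \eta:=q\mu-q'>0. $$
\end{lem}
\begin{proof}
Let $1\leq l\leq k-1$. The smallest positive number of the form $\lambda_{l,j}$ is less than $1$, and it is a node because row $l$ has nodes of both signs. It differs from $\eps=\lambda_{k,d}$, so it exceeds $\eps$ by \eqref{count}. Thus $\eps<1$ and
\begin{equation}\label{gap}
 \lambda_{l,j}\notin[0,\eps],\qquad 1\leq l\leq k-1,\quad j\in\Z.
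\end{equation}
For $l<k$ we have $\alpha_l\leq0$, so that $\nu_l\geq\eps>0$. From $\alpha_k\leq\eps$ we get $\nu_k\geq-\eps>-1$. This proves \eqref{E}. If $g=\gcd(d,k)$ were larger than $1$, then $\lambda_{k/g,d/g}=\eps/g$ would contradict \eqref{gap}. Finally, $-\eta=\lambda_{q,q'}=(q\eps-1)/k$ is less than $\eps$, and hence negative by \eqref{gap}.
\end{proof}

We will call a real sequence $(\psi_j)_{j\in\Z}$ a \emph{chain} if, for all $j$,
$$ \psi_{j+k}=\psi_j+2\pi,\qquad \delta_j:=\psi_{j+d}-\psi_j-2\pi\mu\geq0. $$
The defects $\delta_j$ have period $k$ and satisfy $\delta_1+\dots+\delta_k=2\pi\eps>0$. Let $\Cl$ be the class of functions
$$ f(\psi)=C\prod_{j=1}^k\sin\frac{\psi-\psi_j}{2}, $$
where $C$ is real and non-zero and $(\psi_j)$ is a chain. For $d=1$, a chain is a sequence of angles that are at least $2\pi\mu$ apart, and $\Cl$ corresponds to a class of polynomials introduced by Suffridge \cite{Suffridge}. For other $d$, the definition contains only one of the two inequalities that are needed for the zeros of $f$ and $Tf$ to interlace. The other one follows from $\eta>0$.

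\begin{lem}\label{sep}
Every chain satisfies $\psi_{j+1}-\psi_j\geq\delta_j+2\pi\eta$ for all $j$. In particular, every $f\in\Cl$ has $k$ distinct real zeros modulo $2\pi$.
\end{lem}
\begin{proof}
Since $qd=1+q'k$, we have
$$ \psi_{j+1}-\psi_j=\psi_{j+qd}-\psi_j-2\pi q'=2\pi\eta+\sum_{m=0}^{q-1}\delta_{j+md}. $$
All the defects in the sum are non-negative.
\end{proof}

\begin{lem}\label{Qin}
The function $Q$ belongs to $\Cl$.
\end{lem}
\begin{proof}
Every $n\in\Z$ can be written uniquely as $n=kj-dm$ with $j\in\Z$ and $1\leq m\leq k$. The numbers $\psi_n=2\pi(j-m\mu)$ run through the zeros of $Q$, and $\psi_{n+k}=\psi_n+2\pi$. If $m\geq2$, then $n+d=kj-d(m-1)$ and $\delta_n=0$. If $m=1$, then $n+d=k(j+d)-dk$ and $\delta_n=2\pi\eps$.
\end{proof}

On the real line, the operators $f(x)\mapsto f(x)-\rho f(x-1)$ with $\rho\geq0$ preserve the polynomials whose zeros are real and at least $1$ apart, see \cite[Lemma 8.27]{Fisk} and \cite{BKS}. The following is the corresponding result for $\Cl$.

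\begin{lem}\label{preserve}
Let $f\in\Cl$ have defects $\delta_j$.
\begin{enumerate}
\item[(a)] If $\im\psi<0$, then $\im\bigl(Tf(\psi)/f(\psi)\bigr)>0$.
\item[(b)] If $\rho\geq0$, then $(T+\rho)f\in\Cl$. For $\rho>0$, its chain can be numbered in such a way that the $j$-th defect is positive whenever $\delta_j>0$ or $\delta_{j+d}>0$.
\item[(c)] If all $\delta_j$ are positive, then $f$ and $Tf$ have no common zeros.
\end{enumerate}
\end{lem}
\begin{proof}
The interval $I_j=[\psi_j+2\pi\mu,\psi_{j+d}]$ has length $\delta_j$. By Lemma \ref{sep}, it lies strictly to the left of $I_{j+1}$. The left endpoints of these intervals are the zeros of $Tf$ and the right endpoints are the zeros of $f$, which proves (c).

Shifting the range of $j$ by one changes the sign of the product that defines $f$. Therefore
$$ \frac{Tf(\psi)}{f(\psi)}=\prod_{j=1}^k\frac{\sin\frac12(\psi-\psi_j-2\pi\mu)}{\sin\frac12(\psi-\psi_{j+d})}. $$
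On the real line, the $j$-th factor is negative in the interior of $I_j+2\pi\Z$ and positive outside $I_j+2\pi\Z$. If $\delta_j>0$, the quotient $Tf/f$ thus vanishes at the left endpoint of $I_j$, is negative in the interior, and tends to $-\infty$ at the right endpoint. In particular, its poles have positive residues. It is a rational function of $e^{i\psi}$ that is bounded at $0$ and $\infty$, and it is real for real $\psi$. Hence it is a real constant plus a positive combination of the functions $\cot\frac12(\psi-\psi_{j+d})$ with $\delta_j>0$. Since the cotangent has a positive imaginary part in the lower half plane, we obtain (a).

Statement (b) is clear for $\rho=0$, so let $\rho>0$. If $\delta_j>0$, then $Tf/f$ takes the value $-\rho$ at an interior point $\psi_j'$ of $I_j$. If $\delta_j=0$, then $I_j$ consists of one common zero $\psi_j'$ of $f$ and $Tf$. We may take $\psi'_{j+k}=\psi'_j+2\pi$. The function $e^{ik\psi/2}(T+\rho)f$ is a polynomial of degree at most $k$ in $e^{i\psi}$, and it is not zero by (a). Consequently, $(T+\rho)f$ is a non-zero real multiple of $\prod_{j=1}^k\sin\frac12(\psi-\psi_j')$. Its defects are
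$$ \psi'_{j+d}-\psi'_j-2\pi\mu=\bigl(\psi'_{j+d}-\psi_{j+d}-2\pi\mu\bigr)+\bigl(\psi_{j+d}-\psi'_j\bigr). $$
Both terms are non-negative, because $\psi'_{j+d}\in I_{j+d}$ and $\psi'_j\in I_j$. The first one is positive if $\delta_{j+d}>0$ and the second one is positive if $\delta_j>0$.
\end{proof}

\subsection{Stability}

We are now able to prove the main result.

\begin{thm}\label{main}
Suppose that \eqref{generic} holds and that the symmetric stencil $\St$ is balanced at $\mu$. Then the maximal order scheme on $\St$ is solvable, and for every $|z|=1$ its $k$ roots are simple and lie on the unit circle. In particular, the scheme is stable and has order
$$ p=2\min\{R,S\}. $$
\end{thm}
\begin{proof}
After a reflection, we may assume that $\eps>0$. By Lemma \ref{farey}, the results of Section \ref{Ssymbol} apply, and Proposition \ref{solvable} shows that the scheme is solvable. For $0\leq\theta<2\pi$, Proposition \ref{symbol} and \eqref{Zfac} give
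$$ P(\theta,\cdot)=h(\theta+2\pi k)\,(T+\rho_1)\cdots(T+\rho_k)\,Q. $$
This function belongs to $\Cl$ by Lemmas \ref{Qin} and \ref{preserve}(b), so it has $k$ distinct real zeros modulo $2\pi$. Through \eqref{PhiP}, they give $k$ distinct roots of modulus one at $z=e^{i\theta}$, and there can be no others. In particular, the root $w=1$ at $z=1$ is simple, and the order is $N-2=R+S-1=2\min\{R,S\}$.
\end{proof}

For a fixed stencil, the admissible Courant numbers can be described explicitly.

\begin{cor}\label{interval}
Let $\St$ be symmetric with $k\geq2$ and $\gcd(d,k)=1$, and suppose that row $l$ contains $\lfloor ld/k\rfloor$ and $\lceil ld/k\rceil$ for $l=1,\dots,k-1$. Let $J$ be the largest open interval around $d/k$ that contains no fraction with a denominator less than $k$. Then the conclusions of Theorem \ref{main} hold for all $\mu\in J\setminus\{d/k\}$.
\end{cor}
\begin{proof}
For $1\leq l\leq k-1$, the numbers $l\mu$ and $ld/k$ lie strictly between the same consecutive integers. Hence $l\mu\notin\Z$ and row $l$ has nodes of both signs. Suppose that some $\lambda_{l,j}$ with $1\leq l\leq k-1$ lies in the closed interval with endpoints $0$ and $\eps$. Then so does $\lambda_{k-l,d-j}$, and the fractions $j/l$ and $(d-j)/(k-l)$ both lie on the same side of $\mu$ as $d/k$. Since $d/k$ is their mediant, one of them belongs to $J$, which is impossible. The case $l=1$ now shows that $0<|\eps|<1$. Thus $k\mu\notin\Z$, and rows $0$ and $k$ have no nodes strictly between $0$ and $\eps$ either. By \eqref{count}, the stencil is balanced.
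\end{proof}

At the excluded value $\mu=d/k$, the stencil carries the exact scheme $U^n_m=U^{n-k}_{m+d}$. The corollary covers, for example, every rectangle $\{0,\dots,k\}\times\{-r,\dots,s\}$ with $r,s\geq0$ and $\gcd(s-r,k)=1$.
\medbreak

The most relevant case is $d=1$, for which $J=(0,1/(k-1))$. Here one may choose any integers $r_0,\dots,r_{k-1}\geq0$ and $r_k\geq-1$, and let row $l$ be $\{-r_l,\dots,r_{k-l}+1\}$. The resulting stable scheme has order
$$ p=2(k+r_0+\dots+r_k), $$
and it is explicit if $r_0=0$ and $r_k=-1$. The two examples in the introduction arise by taking all the other $r_l$, respectively all the $r_l$, equal to $r$. The smallest member of the family is the upwind leapfrog scheme, with symbol proportional to $1+(1-2\mu)(z-1)w^{-1}-zw^{-2}$.

\subsection{Small Courant numbers}

If $\mu$ is small, formula \eqref{P} also shows that the condition $|R-S|=1$ cannot be weakened.

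\begin{thm}\label{converse}
Suppose that $k\geq2$ and $0<|\mu|\leq1/(2k)$, and let $\St$ be a symmetric stencil in which every row has nodes on both sides of $\eps/2$. Then the maximal order scheme on $\St$ is stable if and only if $|R-S|=1$. In particular, on a rectangle $\{0,\dots,k\}\times\{-r,\dots,s\}$ with $r,s\geq0$ and $r+s\geq1$, it is stable if and only if $s-r=\operatorname{sgn}\mu$.
\end{thm}
\begin{proof}
If $|R-S|=1$, then \eqref{count} shows that the stencil is balanced, and Theorem \ref{main} applies. For the converse, we may assume that $\mu>0$. The hypothesis says that all $\nu_l$ are positive, so \eqref{E} holds. If the scheme is stable, then $|d-k\mu|<1$ by Proposition \ref{solvable}, and thus $d\in\{0,1\}$. For $d=1$ there are no nodes in $(0,\eps)$, so that $|R-S|=1$. It remains to exclude $d=0$.

Suppose that $d=0$ and that the scheme is stable. By \eqref{Ak}, the roots at $|z|=1$ are non-zero. The zeros of $P(\theta,\cdot)$ are symmetric with respect to the real line, so the roots are symmetric with respect to the unit circle. They must then lie on the circle and be simple. Let $\phi_j(\theta)$, $j\in\Z$, be the increasing enumeration of the real solutions of $\Phi(e^{i\theta},e^{i\phi})=0$, chosen continuously in $\theta$ with $\phi_0(0)=0$. There is an integer $m$ such that $\phi_j(\theta+2\pi)=\phi_{j+m}(\theta)$. Summing over $j=1,\dots,k$ shows that $m$ is the winding number of the product $(-1)^kA_k/A_0$ of the roots, which is zero by \eqref{Ak} and solvability. Hence $\phi_1$ is periodic. The roots at $z=1$ are closed under conjugation and $k\geq2$, so $0<\phi_1(0)\leq\pi$.

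Put $n=\lceil1/(2\mu)\rceil$. The function $\phi_1(\theta)-\mu\theta$ is positive at $0$ and non-positive at $2\pi n$. Therefore $P(\theta,0)=0$ for some $\theta\in(0,2\pi n]$. For such $\theta$, however, \eqref{P} reads
$$ P(\theta,0)=\sum_{m=-k}^{n-1}h(\theta-2\pi m)\prod_{l=1}^k\sin\pi\mu(m+l). $$
The products with $m<0$ vanish. Those with $m\geq0$ are positive, because $\mu(n-1+k)<1$. Since $h(\theta-2\pi m)>0$ for $m=\lceil\theta/2\pi\rceil-1$, we get $P(\theta,0)>0$, which is a contradiction.

For the rectangle, we have $d=s-r$ and $\nu_l=r+s+(2l-k)\mu>0$, so the hypothesis is satisfied.
\end{proof}

We do not know whether this equivalence remains true for all Courant numbers.

\section{Dissipative schemes}\label{Sdiss}

The bound \eqref{barrier} also allows maximal order when $R=S$. By \eqref{count}, such a stencil is never symmetric, but we can produce one by deleting a point from a balanced stencil. The effect on the symbol is that of a first order differential operator, which can be controlled by \eqref{Zpf}.

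\begin{thm}\label{diss}
Let $\St$ be as in Theorem \ref{main}. Delete any one point with a positive node if $S>R$, or any one point with a negative node if $R>S$. Then the maximal order scheme on the remaining stencil is stable and has order $2\min\{R,S\}-1$. For $|z|=1$ and $z\neq1$, all its roots satisfy $|w|<1$.
\end{thm}
\begin{proof}
We may again assume that $\eps>0$. The deleted node $\lambda_*$ then satisfies $\lambda_*\geq\eps$, so that $\tau=\lambda_*-\eps/2$ is positive. By \eqref{coef}, the new coefficients are $(\lambda_{l,j}-\lambda_*)a_{l,j}$. The left hand side of \eqref{PhiP} equals $\sum a_{l,j}e^{i(\lambda_{l,j}\theta-l\psi)}$, so the new symbol $\Phi^*$ is obtained by applying $-i\partial_\theta-\lambda_*$ to it:
\begin{equation}\label{Phistar}
 \Phi^*(e^{i\theta},e^{i(\mu\theta+\psi)})=-Ke^{i(\eps\theta-k\psi)/2}\bigl(\tau P(\theta,\psi)+i\,\partial_\theta P(\theta,\psi)\bigr).
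\end{equation}
Fix $\theta\in[0,2\pi)$. From \eqref{Zfac} and \eqref{Zpf}, we get
\begin{equation}\label{dP}
 \partial_\theta P=\kappa_0P+\sum_{m=1}^k\kappa_mf_m,\qquad f_m=h(\theta+2\pi k)\prod_{n\neq m}(T+\rho_n)\,Q.
\end{equation}
Here $f_m\in\Cl$ and $P=(T+\rho_m)f_m$. Lemma \ref{preserve}(a) gives $\im(P/f_m)>0$, and hence
\begin{equation}\label{fP}
 \im(f_m/P)<0,\qquad \im\psi<0.
\end{equation}
It follows that
$$ \re\frac{\Phi^*(z,w)}{\Phi(z,w)}=-\tau+\im\frac{\partial_\theta P}{P}\leq-\tau,\qquad |z|=1,\quad |w|>1. $$
Thus there are no roots with $|w|>1$. Letting $w\to\infty$, we find that $\re(A_0^*/A_0)\leq-\tau$ on the unit circle, so the new scheme is solvable.

A root on the unit circle corresponds to a real zero of $\tau P+i\partial_\theta P$, that is, to a common real zero of $P$ and $\partial_\theta P$. At such a point, the $\psi$-derivative of $\tau P+i\partial_\theta P$ has real part $\tau\partial_\psi P\neq0$, so the root is simple. The scheme is therefore stable, and its order is $N-3$.

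Finally, let $0<\theta<2\pi$, so that all $\rho_n$ are positive. At least one defect of $Q$ is positive. By Lemma \ref{preserve}(b) and $\gcd(d,k)=1$, all defects are positive after $k-1$ of the operators $T+\rho_n$ have been applied. Lemma \ref{preserve}(c) then shows that $f_m$ and $P$ have no common zeros. At a zero of $P$, every $f_m/P$ thus has a simple pole, and its residue is negative by \eqref{fP}. Since $\kappa_1,\dots,\kappa_k\geq0$ are not all zero, \eqref{dP} implies that $\partial_\theta P$ does not vanish there. Hence there are no roots on the unit circle.
\end{proof}

Deleting the point $(0,1)$ from the rectangle $\{0,\dots,k\}\times\{0,1\}$, with $0<\mu<1/k$, gives the explicit schemes of order $2k-1$ of Jeltsch and Kiani \cite{JK}. Theorem \ref{diss} extends their result to arbitrarily wide stencils.

\section{Related multiderivative methods}

When $\mu\to0$, the $k+1$ nodes in each column of a rectangle merge, and the schemes turn into formulas for ordinary differential equations. For $r\geq0$, let
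$$ \Pi(z,\sigma)=\sum_{j=-r}^{r+1}B_j(\sigma)z^j,\qquad B_j(\sigma)=\res_{s=j}\frac{e^{(s-j)\sigma}}{\prod_{m=-r}^{r+1}(s-m)^{k+1}}. $$
The $B_j$ are polynomials of degree $k$, and $\Pi(e^\sigma,\sigma)=\BO(\sigma^{N-1})$ with $N=(k+1)(2r+2)$. They are the type I Hermite--Pad\'e polynomials for the functions $e^{j\sigma}$, and
$$ \sum_{j=-r}^{r+1}B_j\Bigl(\Delta t\,\frac{d}{dt}\Bigr)y(t_{n+j})=0 $$
is the formula of top order $N-2$ with $2r+1$ steps and $k$ derivatives. As a boundary value method, it is used with $r+1$ initial and $r$ final conditions. A-stability of such a method means that, for $\re\sigma<0$, the polynomial $z^r\Pi(z,\sigma)$ has $r+1$ zeros inside the unit circle and none on it, see \cite{BT}. For $k=1$ this property is known, see \cite{APT}. Theorem \ref{main} gives it for any number of derivatives.

\begin{cor}
Let $k\geq2$, $r\geq0$ and $\re\sigma<0$. Then $z^r\Pi(z,\sigma)$ has exactly $r+1$ zeros with $|z|<1$ and no zeros with $|z|=1$.
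\end{cor}
\begin{proof}
Consider the rectangle $\{0,\dots,k\}\times\{-r,\dots,r+1\}$ with $0<\mu<1/(2k)$. By \eqref{coef},
$$ \Phi(z,e^{\mu\sigma})=\sum_{j=-r}^{r+1}\frac{z^j}{2\pi i}\oint_{|s-j|=1/2}\frac{e^{(s-j)\sigma}}{\Omega(s)}\,ds, $$
and this converges to $\Pi(z,\sigma)$ as $\mu\to0$, uniformly for $|z|=1$ and bounded $\sigma$. Let $z=e^{i\theta}$ with $0<\theta\leq2\pi$. At $\psi=0$, only the term $n=0$ contributes to \eqref{P}, so that $|\Phi(z,e^{i\mu\theta})|=h(\theta)$. All $\nu_l$ tend to $2r+1$. Hence $|\Pi(z,i\theta)|$ is the value at $\theta$ of the $(k+1)$-fold convolution of $b_{2r+1}$, which is positive. In particular, $\Pi(z,\cdot)$ is not identically zero. Theorem \ref{main} and Hurwitz' theorem now show that $\Pi(z,\sigma)\neq0$ for $\re\sigma<0$.

By Theorem \ref{main}, the winding number of $z\mapsto w^k\Phi(z,w)$ along the unit circle is the same for all $|w|<1$. At $w=0$ it is that of $A_k$, which is $d=1$ by \eqref{Ak}. In the limit, $\Pi(\cdot,\sigma)$ has winding number $1$ as well, and the result follows from the argument principle.
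\end{proof}

\begin{thebibliography}{99}

\bibitem{APT} L. Aceto, R. Pandolfi and D. Trigiante, \emph{One parameter family of linear difference equations and the stability problem for the numerical solution of ODEs}, Adv. Difference Equ. (2006), Art. ID 19276.

\bibitem{BKS} P. Br\"and\'en, I. Krasikov and B. Shapiro, \emph{Elements of P\'olya--Schur theory in the finite difference setting}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4831--4843.

\bibitem{BT} L. Brugnano and D. Trigiante, \emph{Convergence and stability of boundary value methods for ordinary differential equations}, J. Comput. Appl. Math. \textbf{66} (1996), 97--109.

\bibitem{Fisk} S. Fisk, \emph{Polynomials, roots, and interlacing}, arXiv:math/0612833.

\bibitem{Iserles} A. Iserles, \emph{Generalized leapfrog methods}, IMA J. Numer. Anal. \textbf{6} (1986), 381--392.

\bibitem{IS} A. Iserles and G. Strang, \emph{The optimal accuracy of difference schemes}, Trans. Amer. Math. Soc. \textbf{277} (1983), 779--803.

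\bibitem{JK} R. Jeltsch and P. Kiani, \emph{Stability of a family of multi-time-level difference schemes for the advection equation}, Numer. Math. \textbf{60} (1991), 77--95.

\bibitem{JRS} R. Jeltsch, R. A. Renaut and J. H. Smit, \emph{An accuracy barrier for stable three-time-level difference schemes for hyperbolic equations}, IMA J. Numer. Anal. \textbf{18} (1998), 445--484.

\bibitem{JS} R. Jeltsch and J. H. Smit, \emph{Accuracy barriers of difference schemes for hyperbolic equations}, SIAM J. Numer. Anal. \textbf{24} (1987), 1--11.

\bibitem{JS3} R. Jeltsch and J. H. Smit, \emph{Accuracy barriers of three time level difference schemes for hyperbolic equations}, SAM Research Report 1991-04, ETH Z\"urich, 1991.

\bibitem{JRSiv} K. Jetter, S. D. Riemenschneider and N. Sivakumar, \emph{Schoenberg's exponential Euler spline curves}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{118} (1991), 21--33.

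\bibitem{Mahler} K. Mahler, \emph{Ein Beweis des Thue-Siegelschen Satzes \"uber die Approximation algebraischer Zahlen f\"ur binomische Gleichungen}, Math. Ann. \textbf{105} (1931), 267--276.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov/}.

\bibitem{Schoenberg} I. J. Schoenberg, \emph{Cardinal Spline Interpolation}, SIAM, Philadelphia, 1973.

\bibitem{Strang} G. Strang, \emph{Trigonometric polynomials and difference methods of maximum accuracy}, J. Math. and Phys. \textbf{41} (1962), 147--154.

\bibitem{Suffridge} T. J. Suffridge, \emph{Starlike functions as limits of polynomials}, in: Advances in Complex Function Theory, Lecture Notes in Math. \textbf{505}, Springer, Berlin, 1976, 164--203.

\bibitem{VAW} W. Van Assche and T. Wolfs, \emph{Multiple orthogonal polynomials associated with the exponential integral}, Stud. Appl. Math. \textbf{151} (2023), 411--449.

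\end{thebibliography}

\end{document}
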